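\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\DeclareMathOperator{\vect}{vec}
\DeclareMathOperator{\diag}{diag}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{A short proof of the normal approximation\\ for Cayley parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Cayley transform supplies Euclidean parameters for matrices with $p$ rows and $k$ orthonormal columns. Jauch, Hoff, and Dunson showed that the rescaled parameters of a uniformly distributed matrix can be coupled with independent standard normals so that the largest discrepancy vanishes in probability, provided $k=o(p^{1/4}/\sqrt{\log p})$. We give a short proof from first principles. An exact linear identity takes the place of their series expansions, and a variance calculation takes the place of Jiang's coupling theorem. The proof covers the larger range $k=o((p/\log p)^{1/3})$. A separate symmetry argument extends the result to $k=o(p/\log p)$.
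\end{abstract}

\section{Introduction}

Many statistical models have a parameter in the Stiefel manifold $\mathcal V(k,p)=\{Q\in\mathbb R^{p\times k}\mid Q^TQ=I_k\}$. We assume throughout that $1\le k<p$. The natural reference distribution on this set is the uniform distribution $P_{\mathcal V(k,p)}$, the only probability measure preserved by left multiplication by the orthogonal group $\mathcal O(p)$.

Unconstrained coordinates make such models easier to handle. Shepard, Brozell, and Gidofalvi \cite{Shepard} obtain coordinates from the Cayley transform, and Jauch, Hoff, and Dunson \cite{JHD} study them probabilistically. The main theorem of the latter article (Theorem 6.1 in the arXiv version) says that the coordinates of a uniform matrix are, after rescaling, uniformly close to independent standard normals when $k=o(p^{1/4}/\sqrt{\log p})$.

The proof in \cite{JHD} is the only earlier one we know of. It expands the inverse Cayley transform in matrix power series, bounds two remainders term by term, and controls four auxiliary random quantities. It also appeals twice to Theorem 3 of Jiang \cite{Jiang}, a substantial result on the entrywise error of Gram--Schmidt orthogonalization.

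This article makes two contributions. The main one, in Section \ref{normal}, is a proof that needs neither the series nor Jiang's theorem. Its only probabilistic estimates are the variance of a sum of independent variables, Markov's inequality, and the normal tail bound. The second, in Section \ref{range}, is an extension to $k=o(p/\log p)$, which is not needed for the original theorem.

We write $M_1$ for the top $k\times k$ block of a $p\times k$ matrix $M$ and $M_2$ for the remaining block. The symbols $\|\cdot\|_{\max}$, $\|\cdot\|_F$, and $\|\cdot\|_{\op}$ denote the largest absolute entry, the Frobenius norm, and the operator norm. For vectors, $\|\cdot\|$ is the Euclidean norm and $\|\cdot\|_\infty$ is the largest absolute entry. The notation $\xi_p=O_P(a_p)$ means that $\xi_p/a_p$ is bounded in probability.

\section{The Cayley parametrization}\label{cayley}

Take a skew-symmetric $B\in\mathbb R^{k\times k}$ and any $A\in\mathbb R^{(p-k)\times k}$. Let the vector $\varphi$ list the entries of $B$ below the diagonal, column by column, followed by $\vect A$. The Cayley transform of $\varphi$ is
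\[
C(\varphi)=(I_p+X)(I_p-X)^{-1}J,\qquad
X=\begin{bmatrix}B&-A^T\\ A&0\end{bmatrix},\qquad
J=\begin{bmatrix}I_k\\0\end{bmatrix}.
\]
The inverse exists because $X$ is skew-symmetric.

For $M\in\mathbb R^{p\times k}$, let $L(M)$ be the vector $\varphi$ formed from $B=M_1-M_1^T$ and $A=M_2$. This linear map appears in \cite{JHD} as an approximation to $C^{-1}$. It gives $C^{-1}$ exactly if we first normalize its argument.

\begin{lemma}\label{inverse}
The matrix $I_k+Q_1$ is nonsingular for $P_{\mathcal V(k,p)}$-almost every $Q$. For every such $Q$, the equation $C(\varphi)=Q$ has the unique solution
\[
C^{-1}(Q)=L\big(Q(I_k+Q_1)^{-1}\big).
\]
\end{lemma}

\noindent This is a rearrangement of the known inversion formulas \cite{Shepard,JHD,Kume}. Appendix \ref{pf-inverse} derives it directly from the definition of $C$.

\section{An asymptotic independent normal approximation}\label{normal}

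Normal approximations for a uniform $Q$ go back at least to Borel \cite{Borel}, who treated a single entry. Diaconis and Freedman \cite{DF} handled $o(p)$ entries of a column in total variation distance, and Jiang \cite{Jiang} handled blocks with sides of length $o(\sqrt p)$. To approximate every entry at once, Jiang obtained $Q$ by applying the Gram--Schmidt procedure to a standard normal matrix $Z$. He proved that $\|\sqrt p\,Q-Z\|_{\max}\to0$ in probability when $k=o(p/\log p)$. Jiang and Ma \cite{JiangMa} gave second moment bounds for the same coupling in the Frobenius norm. We also use a second moment, but only that of a $k\times k$ matrix, and we never have to compare $\sqrt p\,Q$ with $Z$.

Let $k=k_p$ depend on $p$, and set
\[
\Pi_p=\diag\big(\sqrt{p/2}\;I_{k(k-1)/2},\ \sqrt p\;I_{(p-k)k}\big).
\]

\begin{theorem}\label{main}
For each $p$ there are random vectors $z_p$ and $\varphi_p$ on a common probability space with the following properties.
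\begin{enumerate}[(i)]
\item The coordinates of $z_p$ are independent and standard normal.
\item $\varphi_p=C^{-1}(Q)$ for some $Q\sim P_{\mathcal V(k_p,p)}$.
\item If $k_p=o\big((p/\log p)^{1/3}\big)$, then $\epsilon_p:=\|\Pi_p\varphi_p-z_p\|_\infty\to0$ in probability.
\end{enumerate}
\end{theorem}

\noindent The condition in (iii) holds whenever $k_p=o(p^{1/4}/\sqrt{\log p})$, so this statement contains Theorem 6.1 of \cite{JHD}.

We build the coupling from the classical polar construction of a uniform matrix \cite{Eaton,Chikuse}, which is also the basis of \cite{Polar,JDH}. Let $Z$ be a $p\times k$ matrix with independent standard normal entries, and put
\[
S=(Z^TZ/p)^{1/2},\qquad Q=p^{-1/2}ZS^{-1},\qquad
z_p=p^{-1/2}\Pi_pL(Z),\qquad \varphi_p=C^{-1}(Q).
\]
The error of this coupling is governed by the $k\times k$ matrix
\[
\Delta=S-I_k+p^{-1/2}Z_1 .
\]
We need two elementary estimates, which are checked in Appendix \ref{pf-estimates}.

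\begin{proposition}\label{estimates}
(i) $\mathbb E\|\Delta\|_F^2\le 6k^2/p$, and (ii) $\Pr\{\|Z\|_{\max}>3\sqrt{\log p}\}\to0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
The coordinates of $z_p$ are $(Z_{ij}-Z_{ji})/\sqrt2$ for $j<i\le k$ and $Z_{ij}$ for $i>k$. They are standard normal and involve disjoint sets of entries, which gives (i). We have $Q^TQ=I_k$, and replacing $Z$ by $UZ$ with $U\in\mathcal O(p)$ replaces $Q$ by $UQ$. Since $UZ$ has the same law as $Z$, this gives (ii).

For (iii), let $W=\sqrt p\,Q(I_k+Q_1)^{-1}$ and $R=W-Z$. By Lemma \ref{inverse}, $\Pi_p\varphi_p-z_p=p^{-1/2}\Pi_pL(R)$, so
\begin{equation}\label{reduce}
\epsilon_p\le\sqrt2\,\max_{i\ne j}|R_{ij}|.
\end{equation}
Since $(I_k+Q_1)S=I_k+\Delta$, we have $W(I_k+\Delta)=\sqrt p\,QS=Z$. Equivalently,
\begin{equation}\label{key}
R=-(Z+R)\Delta .
\end{equation}
By the Cauchy--Schwarz inequality, the absolute entries in any column of $\Delta$ sum to at most $\delta:=\sqrt k\,\|\Delta\|_F$. Hence \eqref{key} gives $\|R\|_{\max}\le\delta(\|Z\|_{\max}+\|R\|_{\max})$, and therefore
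\[
\|R\|_{\max}\le2\delta\|Z\|_{\max}\qquad\text{whenever }\delta\le1/2 .
\]
Proposition \ref{estimates}(i) and Markov's inequality show that $\delta=O_P(\sqrt{k^3/p})$. In particular, $\Pr\{\delta\le1/2\}\to1$ under the condition in (iii). With \eqref{reduce} and Proposition \ref{estimates}(ii), we obtain $\epsilon_p=O_P\big(\sqrt{k^3(\log p)/p}\big)$, which tends to zero in probability.
\end{proof}

The argument applies equally to the Gram--Schmidt coupling of \cite{JHD}, in which $Z=\sqrt p\,QS$ with $S$ upper triangular. Appendix \ref{pf-estimates} verifies Proposition \ref{estimates} for that choice of $S$ as well.

\section{The number of columns}\label{range}

The bound by column sums ignores cancellation in the product in \eqref{key}. Symmetry recovers it. Gonz\'alez-Guill\'en, Palazuelos, and Villanueva \cite{GPV} rederived Jiang's order $p/\log p$ by bounding the Euclidean norms of the rows of $\sqrt p\,Q-Z$ and then applying a random rotation. We borrow this idea. Under the polar coupling, no extra rotation is needed: each row of $R$ is already spherically symmetric once its diagonal entry, if it has one, is removed.

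\begin{theorem}\label{wide}
Suppose $k_p=o(p)$, and consider the polar coupling of Section \ref{normal}.
\begin{enumerate}[(i)]
\item $\epsilon_p=O_P\big(\sqrt{k_p(\log p)/p}\big)$.
\item $\Pr\big\{\epsilon_p\ge\frac14\sqrt{k_p(\log p)/p}\big\}\ge\frac12-o(1)$ along any subsequence on which $k_p\to\infty$.
\end{enumerate}
Consequently, $\epsilon_p\to0$ in probability if and only if $k_p=o(p/\log p)$.
\end{theorem}

\noindent Thus the Cayley parameters can be approximated over the same range that Jiang found for the entries of $Q$. The necessity statement concerns this coupling only. The proof is in Appendices \ref{pf-upper} and \ref{pf-lower}. Unlike that of Theorem \ref{main}, it uses a standard bound on the singular values of a normal matrix.

\appendix

\section{Proofs}

\subsection{Proof of Lemma \ref{inverse}}\label{pf-inverse}

For $k<p$, the set $\mathcal V(k,p)$ is a connected real analytic manifold. The polynomial $\det(I_k+Q_1)$ is nonzero at $Q=J$, so its zero set in $\mathcal V(k,p)$ has measure zero.

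Outside this set, let $Y=Q(I_k+Q_1)^{-1}$ and note that $(I_k+Q_1)^{-1}=I_k-Y_1$. Because $I_p+X$ commutes with $(I_p-X)^{-1}$, the equation $C(\varphi)=Q$ is equivalent to $X(Q+J)=Q-J$. Multiplying on the right by $(I_k+Q_1)^{-1}$ turns this into
\[
\begin{bmatrix}B&-A^T\\A&0\end{bmatrix}
\begin{bmatrix}I_k\\Y_2\end{bmatrix}
=\begin{bmatrix}2Y_1-I_k\\Y_2\end{bmatrix},
\]
that is, $A=Y_2$ and $B=2Y_1-I_k+Y_2^TY_2$. From $Q^TQ=I_k$ we get $Y^TY=(I_k-Y_1)^T(I_k-Y_1)$, or $Y_2^TY_2=I_k-Y_1-Y_1^T$. The unique solution is therefore $A=Y_2$ together with the skew-symmetric matrix $B=Y_1-Y_1^T$. \qed

\subsection{Proof of Proposition \ref{estimates}}\label{pf-estimates}

Each eigenvalue $s\ge0$ of the symmetric matrix $S$ satisfies $|s-1|\le|s^2-1|$. Each entry of $S^2-I_k=Z^TZ/p-I_k$ is an average of $p$ independent centered variables of variance at most 2. Thus
\begin{equation}\label{moment}
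\mathbb E\|S-I_k\|_F^2\le\mathbb E\|S^2-I_k\|_F^2\le2k^2/p .
\end{equation}
Part (i) follows, since $\|\Delta\|_F^2\le2\|S-I_k\|_F^2+2\|Z_1\|_F^2/p$ and $\mathbb E\|Z_1\|_F^2=k^2$. For part (ii), the normal tail bound and a union bound show that the probability is at most $2pk\,p^{-9/2}$, which tends to zero. \qed

\medskip
\noindent\emph{Remark.} In the Gram--Schmidt coupling, the $j$th column of $Z$ is independent of the first $j-1$ columns of $Q$. Hence $\sqrt p\,S_{ij}$ is standard normal for $i<j$, and $pS_{jj}^2\sim\chi^2_{p-j+1}$. As $|S_{jj}-1|\le|S_{jj}^2-1|$, column $j$ contributes at most
\[
\frac{j-1}{p}+\frac{2p+(j-1)^2}{p^2}\le\frac{2k}{p}
\]
to $\mathbb E\|S-I_k\|_F^2$. The total is at most $2k^2/p$, as in \eqref{moment}, so the proposition also holds for that coupling.

\subsection{Proof of Theorem \ref{wide} part (i)}\label{pf-upper}

We use two standard facts.
\begin{enumerate}[(a)]
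\item Let $G$ be an $m\times n$ matrix of independent standard normals with $m\ge n$, and let $t\ge0$. With probability at least $1-2e^{-t^2/2}$, every singular value of $G$ is within $\sqrt n+t$ of $\sqrt m$. See \cite[Theorem II.13]{DS} or \cite[Corollary 5.35]{Vershynin}.
\item If $x\in\mathbb R^n$ is spherically symmetric, meaning that its law is invariant under $\mathcal O(n)$, then $\Pr\{|x_j|>t\|x\|\}\le2e^{-nt^2/2}$ for every $j$ and $t\ge0$.
\end{enumerate}
To see (b), write a standard normal vector as $g=\|g\|\theta$, with $\theta$ uniform on the sphere and independent of $\|g\|$. Since $\mathbb E\|g\|^{2m}\ge n^m$, the even moments of $\sqrt n\,\theta_j$ are at most those of $g_j$, while its odd moments vanish. So $\mathbb E\exp(\lambda\sqrt n\,\theta_j)\le e^{\lambda^2/2}$, and Chernoff's bound applies. Finally, $x/\|x\|$ has the law of $\theta$ given $x\neq0$.

Applying (a) to $Z$ and to $Z_1$ gives $\|\Delta\|_{\op}=O_P(\sqrt{k/p})$. In particular, $\|\Delta\|_{\op}\le1/2$ with probability tending to one. On this event, \eqref{key} shows that the rows of $R$ satisfy $\|R_{i\cdot}\|\le2\|\Delta\|_{\op}\|Z_{i\cdot}\|$. Now apply (a) to each row of $Z$, viewed as a $k\times1$ matrix, with $t=2\sqrt{\log p}$. A union bound shows that, with probability tending to one,
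\begin{equation}\label{rows}
\max_i\|R_{i\cdot}\|\le2\|\Delta\|_{\op}\big(\sqrt k+1+2\sqrt{\log p}\big).
\end{equation}

Next, fix $V\in\mathcal O(k)$ and $U\in\mathcal O(p-k)$. The substitution $Z\mapsto\diag(V,U)ZV^T$ preserves the law of $Z$. It sends $S$ to $VSV^T$ and $\Delta$ to $V\Delta V^T$. Since $R=Z(I_k+\Delta)^{-1}-Z$, it follows that
\begin{equation}\label{symmetry}
\diag(V,U)\,R\,V^T\stackrel{\text{dist.}}{=}R .
\end{equation}
For $i>k$, taking $U=I_{p-k}$ shows that row $i$ of $R$ is spherically symmetric in $\mathbb R^k$. For $i\le k$, letting $V$ range over the orthogonal matrices that fix the $i$th coordinate vector shows that $(R_{ij})_{j\ne i}$ is spherically symmetric in $\mathbb R^{k-1}$. Each of these vectors, unless it is empty, has dimension at least $k/2$. Apply (b) with $t=4\sqrt{(\log p)/k}$ and take a union bound over fewer than $p^2$ entries. With probability at least $1-2p^{-2}$,
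\begin{equation}\label{spread}
|R_{ij}|\le\min\big\{1,\,4\sqrt{(\log p)/k}\big\}\,\|R_{i\cdot}\|\qquad\text{for all }i\ne j .
\end{equation}
Combining \eqref{reduce}, \eqref{rows}, and \eqref{spread}, we find that
\[
\epsilon_p\le2\sqrt2\,\|\Delta\|_{\op}\big(1+6\sqrt{\log p}\big)
\]
with probability tending to one. The right side is $O_P(\sqrt{k(\log p)/p})$. \qed

\subsection{Proof of Theorem \ref{wide} part (ii)}\label{pf-lower}

Let $e_1$ be the first coordinate vector of $\mathbb R^k$, and set $v=R_2e_1=-Z_2(I_k+\Delta)^{-1}\Delta e_1$. The coordinates of $v$ are among those of $\Pi_p\varphi_p-z_p$, so $\epsilon_p\ge\|v\|_\infty$. Each of the following inequalities holds with probability tending to one:
\[
\|v\|_\infty\ge\sqrt{(\log p)/p}\;\|v\|,\qquad
\|v\|\ge\tfrac12\sqrt p\,\|\Delta e_1\|,\qquad
\|Z_1e_1\|\ge\tfrac12\sqrt k .
\]
For the first, \eqref{symmetry} with $V=I_k$ shows that $v$ is spherically symmetric in dimension $n=p-k\sim p$. A standard normal $g\in\mathbb R^n$ satisfies $\|g\|_\infty/\sqrt{2\log n}\to1$ and $\|g\|/\sqrt n\to1$ in probability, and the inequality follows. For the second, (a) shows that, with probability tending to one, the smallest singular value of $Z_2$ is at least $\frac34\sqrt p$ and $\|I_k+\Delta\|_{\op}\le\frac32$. The third follows from the law of large numbers, because $k\to\infty$.

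Finally, write $\sqrt p\,\Delta e_1=a+Z_1e_1$ with $a=\sqrt p\,(S-I_k)e_1$. The substitution $Z\mapsto-Z$ fixes $a$ and negates $Z_1e_1$, so $a^TZ_1e_1\ge0$ with probability at least $1/2$. On that event, $\sqrt p\,\|\Delta e_1\|\ge\|Z_1e_1\|$. Chaining the inequalities gives $\epsilon_p\ge\frac14\sqrt{k(\log p)/p}$ with probability at least $\frac12-o(1)$. \qed

\end{document}
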